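# An Aztec diamond bijection in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosio and van Leeuwen gave a bijection between binary words of length $n(n+1)/2$ and domino tilings of the Aztec diamond of order $n$. Like domino shuffling, it takes time $\Theta(n^3)$. We construct a bijection between the same sets that can be computed, in both directions, in average time $n^2(\log n)^{O(1)}$. This is optimal up to logarithmic factors, and the bound holds for every word that does not begin with a long run of ones. We also give an elementary algorithm that samples an exactly uniform tiling in expected time $O(n^2\log n)$. Both results extend to Gelfand–Tsetlin patterns and to lozenge tilings of hexagons.

## 1. Introduction

Let $\mathcal F_n$ be the set of families of pairwise disjoint paths $P_0,\dots,P_n$, where $P_i$ goes from $(i,0)$ to $(0,i)$ by steps $(0,1)$, $(-1,1)$, $(-1,0)$. A local rule, computable in time $O(n^2)$ in each direction, identifies $\mathcal F_n$ with the domino tilings of the Aztec diamond of order $n$ [4, §6]. Put $M=n(n+1)/2$. The Aztec diamond theorem [8] says that $|\mathcal F_n|=2^M$.

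### Previous results

The main theorem of Bosio and van Leeuwen [4] is an algorithmic bijection $\{0,1\}^M\to\mathcal F_n$, called combing, with an algorithmic inverse. Its innermost loop runs $\binom{n+1}{3}$ times on every input. The other efficient bijections are domino shuffling [8, 16] and its generalisation by growth diagrams [1], and they are also cubic.

These bijections are the standard exact samplers too. For hexagons of side $n$, the Borodin–Gorin sampler takes $O(n^3)$ steps [3]; see also Krattenthaler's bijection [13]. Determinant methods sample with $O(n^3)$ arithmetic operations on long numbers [17], or $O(n^\omega)$ with fast matrix multiplication [15]. For exact counting on general weighted grids, the exponent $\omega$ is optimal in algebraic models [6].

I know of no earlier bijection $\{0,1\}^M\to\mathcal F_n$ running in time $O(n^{3-\varepsilon})$, even on average, and of no earlier nearly linear sampler.

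### New results

Time is measured on a random-access machine with words of logarithmic length, so arithmetic on long numbers is charged in full.

**Theorem A.** *There is an absolute constant $C$ with the following property. For all $n\ge2$ and $p\ge1$ there is an explicit bijection $\Phi:\{0,1\}^M\to\mathcal F_n$, with deterministic algorithms for $\Phi$ and $\Phi^{-1}$, such that:*

1. *If $w$ does not begin with $p$ consecutive ones, then $\Phi(w)$ is computed from $w$, and $w$ from $\Phi(w)$, in time $O(n^2(p+\log n)^C)$.*
2. *On every input, both algorithms take time $O((n+p)^C)$.*

*In particular, for $p=\lceil C\log_2n\rceil$, both $\Phi$ and $\Phi^{-1}$ have average running time $n^2(\log n)^{O(1)}$.*

We prove a more general statement. Write $[N]=\{0,\dots,N-1\}$. A *row* is a strictly increasing tuple $x=(x_1,\dots,x_k)$ of nonnegative integers, also viewed as a set. There are two kinds of step from $x$ to a row $y$:

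- a *G-step*, where $y$ has $k-1$ entries and $x_j\le y_j<x_{j+1}$;
- a *B-step*, where $y$ has $k$ entries and $y_j-x_j\in\{0,1\}$.

Let $\sigma$ be a word in G and B with exactly $k-1$ letters G. Let $\Omega(x,\sigma)$ be the set of chains of rows that start at $x$ and make the steps prescribed by $\sigma$. Throughout, $N\ge2$ is an integer with $N>x_k+|\sigma|$.

Section 2 identifies $\mathcal F_n$ with $\Omega((0,\dots,n),(\mathrm{GB})^n)$. The word $\mathrm G^{k-1}$ gives Gelfand–Tsetlin patterns with an arbitrary top row, in the usual shifted coordinates. These encode semistandard tableaux of any shape, and in particular lozenge tilings of hexagons.

**Theorem B.** *Let $Z=|\Omega(x,\sigma)|$ and $p\ge1$. There is an explicit bijection $\Phi:[Z]\to\Omega(x,\sigma)$, computable in both directions in time $(N+p)^{O(1)}$. For every $r<(1-2^{-p})Z$, both $r\mapsto\Phi(r)$ and $\Phi(r)\mapsto r$ take time $N^2(p+\log N)^{O(1)}$.*

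*There is also an injection $\Omega(x,\sigma)\to[2Z]$ that can be computed and inverted in worst-case time $N^2(\log N)^{O(1)}$.*

Thus, at the cost of one extra bit, every Aztec diamond tiling can be encoded and decoded in nearly linear time.

Theorem A yields a nearly linear sampler that uses exactly $M$ random bits. If more randomness is allowed, there is a much simpler one.

**Theorem C.** *Given uniformly random machine words, one can sample an exactly uniform element of $\Omega(x,\sigma)$ in expected time $O(N^2\log N)$. In particular, this takes expected time $O(n^2\log n)$ for $\mathcal F_n$. The same bound holds for a uniform element of $\mathcal F_n$ with a prescribed number of diagonal steps between each pair of consecutive columns.*

**Scope.** On the exceptional words of Theorem A we prove only a polynomial bound, and we do not optimise $C$. The construction of $\Phi$ uses the classical counting formula (Lemma 1), so it is not an independent proof of that formula. Unlike combing, it is not designed to preserve column statistics.

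**Method and credit.** We rank objects by counting completions of partial objects, as in enumerative coding [5]. Exact counts are too expensive. The key observation is that each count is, up to explicit factors, the determinant of an average of interlacing Cauchy matrices, and that every such average is well conditioned (Lemma 4). Hierarchical elimination in the style of [14], with exponential sums as in [2], then maintains approximate counts in polylogarithmic time. Section 4 turns approximate counts into an exact bijection. Rounded counts were used earlier for coding [11] and sampling [7]. Theorem C is built on the Greene–Nijenhuis–Wilf hook walk [9, 10].

We use three standard facts. Two $t$-bit integers can be multiplied in time $t(\log t)^{O(1)}$. Logarithms, and exponentials of bounded-above arguments, can be approximated in time polynomial in the input length and the precision. Determinants and inverses of rational matrices can be computed exactly in polynomial time.

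## 2. Chains of rows

The material in this section is classical; compare [8, 12].

Consider a family in $\mathcal F_n$. Column $c$, the line with second coordinate $c$, meets $P_c,\dots,P_n$. Say $P_i$ enters it at height $e_i$ and descends to height $f_i\le e_i$, so that $f_c=0$. A step between columns lowers the height by $0$ or $1$, so disjoint paths cannot change order. Disjointness therefore means that $e_{i-1}<f_i$ for $c<i\le n$, in every column.

Equivalently, $\{n-e_i:i\ge c\}\to\{n-f_i:i>c\}$ is a G-step. The passage to the next column is a B-step, in which the increased entries are the diagonal steps. Conversely, every chain in $\Omega((0,\dots,n),(\mathrm{GB})^n)$ has entries at most $n$, and so defines a family. This identifies the two sets in time $O(n^2)$, and we may take $N=3n+1$.

For a row $x$ with $k$ entries put
$$\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \dim x=\frac{\Delta(x)}{\Delta([k])}.$$

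**Lemma 1.** *The sum of $\dim y$ over all G-steps from $x$ is $\dim x$. Over all B-steps it is $2^k\dim x$. Hence $|\Omega(x,\sigma)|=2^e\dim x$, where $e$ is the total length of the rows to which B-steps are applied.*

*Proof.* We have $\dim x=\det\big(\binom{x_i}{l}\big)_{1\le i\le k,\;0\le l<k}$. For a G-step, subtract consecutive rows of this matrix and use multilinearity with
$$\binom{x_{j+1}}{l+1}-\binom{x_j}{l+1}=\sum_{x_j\le u<x_{j+1}}\binom ul .$$
For a B-step, use $\binom ul+\binom{u+1}l=2\binom ul+\binom u{l-1}$. Tuples with a repeated entry contribute zero. The last claim follows by induction, since a row with one entry has $\dim=1$. ∎

For $y\subseteq[N]$ with complement $\bar y=[N]\setminus y$,
$$\Delta(y)=\frac{\Delta([N])\,\Delta(\bar y)}{\prod_{u\in\bar y}u!\,(N-1-u)!}. \tag{1}$$
Indeed, put $\Pi=\prod_{u\in\bar y,\,v\in y}|u-v|$. Then $\Delta([N])=\Delta(y)\Delta(\bar y)\Pi$, and the denominator equals $\Delta(\bar y)^2\Pi$.

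A *block system* consists of sets $I_j=\{a_j,\dots,a_{j+1}-1\}$ for $1\le j\le m$, where $0\le a_1<\dots<a_{m+1}\le N$ are integers.

**Lemma 2.** *For each step of a chain, the possible new rows $y$ correspond bijectively to the tuples $u\in I_1\times\dots\times I_m$, for a block system determined by the old row. Moreover*
$$\Delta(y)=\gamma\,\Delta(u)\prod_jc(u_j).$$
*For a G-step, $\gamma=1$ and $c=1$. For a B-step, $\gamma=\Delta([N])$ and $c(t)=1/(t!\,(N-1-t)!)$.*

*Proof.* For a G-step from $x$, take $a=x$ and $u=y$.

Before a B-step, all entries of $x$ are at most $N-2$. Let $h_1<\dots<h_m=N-1$ be the elements of $[N]\setminus x$, and put $h_0=-1$. The entries of $x$ between $h_{j-1}$ and $h_j$ form a run, possibly empty. Those that increase form an arbitrary final segment of the run. Afterwards the run fills $I_j=\{h_{j-1}+1,\dots,h_j\}$ except for one arbitrary point $u_j$. So $u=\bar y$, and (1) applies. ∎

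## 3. Approximate counting in polylogarithmic time

Fix a block system and one of the two weights $c$. For nonempty sets $J_j\subseteq I_j$ define
$$S(J)=\sum_{u\in J_1\times\dots\times J_m}\Delta(u)\prod_jc(u_j)=\det\Big(\sum_{t\in J_j}c(t)\,t^{l-1}\Big)_{j,l=1}^m. \tag{2}$$

**Proposition 3.** *Let $b\ge1+\log_2N$ be an integer. A deterministic data structure maintains $\log S(J)$ with additive error at most $2^{-b}$. It is built for $J=(I_1,\dots,I_m)$ in time $Nb^{O(1)}$. Replacing one $J_j$ by any singleton in $I_j$ takes time $b^{O(1)}$. Its answer does not depend on the sequence of updates that led to $J$.*

The proof occupies the rest of this section. Norms are Euclidean operator norms. We use the following perturbation bound for real $d\times d$ matrices. If $\det W>0$ and $\theta=\|W^{-1}\|\,\|W'-W\|\le\frac12$, then $\det W'>0$ and
$$\|W'^{-1}\|\le2\|W^{-1}\|,\qquad|\log\det W'-\log\det W|\le2d\theta. \tag{3}$$
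This follows from the Neumann series and the fact that the eigenvalues of $W^{-1}W'$ lie within $\theta$ of $1$.

### 3.1. A well-conditioned matrix

Put $\xi_l=a_l-\frac12$ and $P(z)=\prod_{l=1}^m(z-\xi_l)$. Every $u\in\prod_jI_j$ satisfies
$$\xi_1<u_1<\xi_2<\dots<\xi_m<u_m.$$
Let $C(u)=\big(1/(u_j-\xi_l)\big)_{j,l}$. Cauchy's determinant formula and the interlacing give
$$\det C(u)=\frac{\Delta(u)\Delta(\xi)}{\prod_j|P(u_j)|}>0.$$

Put $s_j=\sum_{t\in J_j}c(t)|P(t)|$. Let $Y_1,\dots,Y_m$ be independent, with $\Pr(Y_j=t)=c(t)|P(t)|/s_j$ for $t\in J_j$. Define $A=\mathbb E\,C(Y)$. The rows of $C(Y)$ are independent, so $\det A=\mathbb E\det C(Y)$. Therefore
$$\log S(J)=\log\det A+\sum_j\log s_j-\log\Delta(\xi). \tag{4}$$

**Lemma 4.** *Every principal submatrix $A_E$ of $A$ has positive determinant, and $\|A_E^{-1}\|\le2N^2$.*

*Proof.* We first bound $C(u)^{-1}$. Put $F(z)=\prod_j(z-u_j)$ and
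$$\alpha_l=-\frac{F(\xi_l)}{P'(\xi_l)},\qquad\beta_j=\frac{P(u_j)}{F'(u_j)}.$$
These numbers are positive by interlacing. We have the partial fraction expansions
$$\frac FP=1-\sum_l\frac{\alpha_l}{z-\xi_l},\qquad\frac PF=1+\sum_j\frac{\beta_j}{z-u_j}.$$
Comparing coefficients of $1/z$ at infinity gives
$$\sum_l\alpha_l=\sum_j\beta_j=\sum_j(u_j-\xi_j)\le N.$$

The function $\beta_jF(z)/((z-u_j)P(z))$ equals $\delta_{ij}$ at $z=u_i$ and vanishes at infinity. Its residues at the points $\xi_l$ therefore form column $j$ of $C(u)^{-1}$:
$$(C(u)^{-1})_{lj}=\frac{\alpha_l\beta_j}{u_j-\xi_l}.$$
Since $|u_j-\xi_l|\ge\frac12$, the absolute values of all entries sum to at most $2N^2$. So $\|C(u)^{-1}\|\le2N^2$.

Each cofactor is multilinear in the rows it involves. By independence, $\operatorname{adj}A=\mathbb E\operatorname{adj}C(Y)$, so
$$A^{-1}=\frac{\mathbb E\big[\det C(Y)\;C(Y)^{-1}\big]}{\mathbb E\det C(Y)}.$$
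All the determinants are positive. Thus $A^{-1}$ is a convex combination of the matrices $C(u)^{-1}$, and it obeys the same bound.

The nodes with indices in $E$ still interlace, so the same argument applies to $A_E$. ∎

### 3.2. Separating the variables

For $d\ge\frac12$ let $f_d(\tau)=\exp(\tau-de^\tau)$. Its Fourier transform is $\Gamma(1-i\theta)d^{-1+i\theta}$, and $|\Gamma(1-i\theta)|^2=\pi\theta/\sinh\pi\theta$. For an integer $q\ge1$, Poisson summation gives
$$\frac1q\sum_{s\in\mathbb Z}f_d(s/q)=\frac1d+O(e^{-q}).$$
Since $f_d(\tau)=O(e^{-|\tau|})$, dropping the terms with $|s|>q^2$ costs another $O(e^{-q})$. Both estimates are uniform in $d\ge\frac12$.

Put $\rho_s=\exp(-e^{s/q})$ and $\omega_s=f_{1/2}(s/q)/q$. Both lie in $(0,1)$. Uniformly for $t\ge0$,
$$\kappa(t):=\sum_{|s|\le q^2}\omega_s\rho_s^{\,t}=\frac1{t+1/2}+O(e^{-q}).$$
This sum has $Q=2q^2+1$ terms. Define
$$\tilde A_{jl}=\begin{cases}\ \ \,\mathbb E\,\kappa(Y_j-a_l),&l\le j,\\-\mathbb E\,\kappa(a_l-1-Y_j),&l>j.\end{cases}$$
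Then $\|\tilde A-A\|=O(Ne^{-q})$. Take $q$ to be a sufficiently large constant multiple of $b$. By Lemma 4 and (3), for all $E$,
$$\det\tilde A_E>0,\qquad\|\tilde A_E^{-1}\|\le4N^2,\qquad|\log\det\tilde A-\log\det A|\le2^{-b-1}. \tag{5}$$

### 3.3. A tree of small matrices

Arrange the indices $1,\dots,m$ in a balanced binary tree of intervals. For a node $E=\{i,\dots,i'\}$, write $a=a_i$ and $a'=a_{i'+1}$. For $j,l\in E$ and $|s|\le q^2$ define
$$U_E^-(j,s)=\mathbb E\rho_s^{\,Y_j-a},\qquad U_E^+(j,s)=\mathbb E\rho_s^{\,a'-1-Y_j},$$
$$V_E^-(s,l)=\rho_s^{\,a_l-a},\qquad V_E^+(s,l)=\rho_s^{\,a'-a_l}.$$
All exponents are nonnegative, so all entries lie in $[0,1]$. Form $U_E$ by placing $U_E^-$ and $U_E^+$ side by side, and $V_E$ by stacking $V_E^-$ and $V_E^+$.

At the node $E$ we store $\sum_{j\in E}\log s_j$, the number $\log\det\tilde A_E$, and the $2Q\times2Q$ matrix
$$X_E=V_E\tilde A_E^{-1}U_E.$$

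Let $E_1,E_2$ be the left and right children of $E$. With $\boldsymbol\omega=\operatorname{diag}(\omega_s)$, the definitions give
$$\tilde A_E=\begin{pmatrix}\tilde A_{E_1}&-U_{E_1}^+\boldsymbol\omega V_{E_2}^-\\U_{E_2}^-\boldsymbol\omega V_{E_1}^+&\tilde A_{E_2}\end{pmatrix}=D+UKV.$$
Here $D=\tilde A_{E_1}\oplus\tilde A_{E_2}$, $U=U_{E_1}\oplus U_{E_2}$ and $V=V_{E_1}\oplus V_{E_2}$. The $4Q\times4Q$ matrix $K$ has just two nonzero blocks, $\boldsymbol\omega$ and $-\boldsymbol\omega$, and $\|K\|\le1$.

Moving an endpoint $a$ or $a'$ outwards multiplies entries by nonnegative powers of $\rho_s$. Hence $U_E=UT$ and $V_E=T'V$, where each of $T,T'$ consists of two explicit diagonal $2Q\times2Q$ blocks with entries in $[0,1]$.

Put $H=X_{E_1}\oplus X_{E_2}=VD^{-1}U$ and $W=\mathrm{Id}+HK$. Sylvester's determinant identity gives
$$\det\tilde A_E=\det\tilde A_{E_1}\,\det\tilde A_{E_2}\,\det W. \tag{6}$$
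In particular $\det W>0$. Also $WV=VD^{-1}\tilde A_E$, so $WV\tilde A_E^{-1}U=H$. It follows that
$$X_E=T'\,W^{-1}H\,T,\qquad W^{-1}=\mathrm{Id}-V\tilde A_E^{-1}UK. \tag{7}$$
So the data at $E$ are obtained from those at its children by operations on matrices of size $O(Q)=O(b^2)$.

### 3.4. Precision and cost

We have $\|U\|,\|V\|\le\sqrt{2QN}$. By (5) and (7), the matrices $H$, $W^{-1}H$ and $W^{-1}$ all have norm at most
$$\Lambda:=9QN^3=2^{O(b)}.$$

Compute the leaf data and the matrices $K,T,T'$ with error at most $2^{-\nu}$. At an internal node, evaluate $\det W$ and the first formula of (7) exactly on these rational approximations. Then round $\log\det W$ and $X_E$ with error at most $2^{-\nu}$.

Suppose the children's matrices have error at most $\varepsilon$, where $2^{-\nu}\le\varepsilon\le\Lambda^{-3}$. The computed matrix $\hat W$ then has error at most $2\Lambda\varepsilon$, so (3) applies. We use the identity
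$$\hat W^{-1}\hat H-W^{-1}H=\hat W^{-1}\big((\hat H-H)+(W-\hat W)W^{-1}H\big).$$
It shows that $X_E$ has error $O(\Lambda^3\varepsilon)$. By (3), $\log\det W$ has error $O(Q\Lambda^2\varepsilon)$.

The tree has height at most $b$ and fewer than $2N$ nodes. By induction on height, every error, including the accumulated error in the logarithms, is at most $2^{O(b^2)-\nu}$. Take $\nu$ to be a large constant multiple of $b^2$. This justifies the assumption $\varepsilon\le\Lambda^{-3}$ and makes the total rounding error in (4) at most $2^{-b-1}$. Each internal node costs time $b^{O(1)}$.

It remains to compute the leaf data and $\log\Delta(\xi)$. The table
$$\log|P(t)|=\sum_l\log|t-a_l+\tfrac12|,\qquad t\in[N],$$
is a convolution of two sequences of length $O(N)$. Round the logarithms to $O(\nu)$ bits and pack each sequence into an integer. One integer multiplication then gives the table in time $Nb^{O(1)}$. A second convolution gives the sums $\sum_{l<j}\log(a_j-a_l)$, and hence $\log\Delta(\xi)$. The values $\log c(t)$ come from partial sums of logarithms.

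To obtain $\log s_j$ and the law of $Y_j$, subtract from the numbers $\log(c(t)|P(t)|)$, $t\in J_j$, their maximum, and then exponentiate. Since $\tilde A_{jj}\ge1/(4N^2)$ by (5), working with $O(\nu)$ bits gives the leaf data in time $|J_j|b^{O(1)}$.

Building the tree thus takes time $Nb^{O(1)}$. An update recomputes one singleton leaf and its at most $b$ ancestors. Every stored value is a function of the current $J$. This proves Proposition 3. ∎

## 4. An exact bijection from approximate counts

We now prove Theorem B. The case of empty $\sigma$ is trivial.

### 4.1. The decision tree

Build a chain step by step. Within each step, choose the numbers $u_1,\dots,u_m$ of Lemma 2 in order. This defines an ordered tree whose leaves are the elements of $\Omega(x,\sigma)$. Its depth is at most $N^2$. The nodes on any root-to-leaf path have at most $N^2$ children in total, because the blocks in one step have total size at most $N$.

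Let $Z(v)\ge1$ be the number of leaves below a node $v$. Suppose $u_1,\dots,u_j$ have been chosen in the current step. By Lemmas 1 and 2,
$$Z(v)=\frac{2^{e'}\gamma}{\Delta([k'])}\;S(\{u_1\},\dots,\{u_j\},I_{j+1},\dots,I_m). \tag{8}$$
Here $k'$ is the length of the new row, and $e'$ is the exponent of Lemma 1 for the remaining word.

By (2), $Z(v)$ can be computed exactly in time $N^{O(1)}$. The logarithm of the prefactor in (8) can be approximated from a table of logarithms of factorials.

Now descend along any path, building one instance of Proposition 3 for each step. At each node, try the possible singletons in the next block in turn. This approximates $\log Z$ at the root and at all children of all nodes on the path, within $O(2^{-b})$, in total time $N^2b^{O(1)}$.

### 4.2. Short lower bounds

Put $\eta=2^{-p}/(3N^2+4)$ and $h(v)=N^2+1-\operatorname{depth}(v)\ge1$. Take $b=p+O(\log N)$ sufficiently large. From the approximations above we compute positive dyadic numbers $z(v)$, each with $O(b)$ significant bits, such that
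$$\big|\log z(v)-\log Z(v)+3\eta h(v)\big|\le\eta. \tag{9}$$
For a node other than the root, we always use the approximation obtained when it is examined as a child of its parent. So $z(v)$ depends only on $v$.

Let $v_1,\dots,v_d$ be the children of an internal node $v$. Then
$$z(v)\le Z(v)e^{-3\eta h(v)+\eta}\le\sum_iZ(v_i)e^{-3\eta(h(v)-1)-\eta}\le\sum_iz(v_i).$$
Also $z(v)\le Z(v)$ for every node, and $z(\mathrm{root})\ge Z\exp(-2^{-p})$.

The integers $L(v)=\lceil z(v)\rceil$ therefore have $O(b)$ significant bits and satisfy
$$L(v)\le Z(v),\qquad L(v)\le\sum_iL(v_i),\qquad L(\mathrm{root})\ge(1-2^{-p})Z. \tag{10}$$

### 4.3. The bijection

At an internal node $v$, cut $[Z(v)]$ into $2d$ consecutive intervals, some possibly empty, of lengths
$$L(v_1),\ \dots,\ L(v_d),\quad Z(v_1)-L(v_1),\ \dots,\ Z(v_d)-L(v_d).$$
Translate the $i$-th interval onto $[L(v_i)]$, and the $(d+i)$-th onto $[Z(v_i)]\setminus[L(v_i)]$. This is a bijection
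$$[Z(v)]\longrightarrow\bigsqcup_i\,[Z(v_i)].$$
Composing these maps from the root to the leaves defines a bijection $\Phi:[Z]\to\Omega(x,\sigma)$.

**Computing $\Phi$.** At $v$, with current value $r$, subtract the listed lengths in order until the next one exceeds $r$. If this happens at $L(v_i)$, pass to $v_i$. If it happens at $Z(v_i)-L(v_i)$, add $L(v_i)$ and pass to $v_i$. Exact counts are computed only if all of the first $d$ lengths have been subtracted.

**Computing $\Phi^{-1}$.** Descend along the given path and record the numbers $L$ of all children met. Then ascend from the leaf, starting with $r=0$. In passing from $v_i$ to $v$, if $r<L(v_i)$, add $L(v_1),\dots,L(v_{i-1})$. Otherwise compute the exact counts and undo the translation of interval $d+i$.

Both algorithms take time $(N+p)^{O(1)}$ on every input.

### 4.4. The fast inputs

Suppose $r<(1-2^{-p})Z$. Then $r<L(\mathrm{root})$. By (10), a value $r<L(v)$ lies in one of the first $d$ intervals, and it is sent to a value below $L(v_i)$. By induction, the forward algorithm never computes an exact count. The inverse algorithm meets the same values in reverse order, so it never does either.

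It remains to bound the arithmetic on $r$. This number has at most $N^2$ bits, since each new row is a subset of $[N]$. Store it as a bit array with a pointer to its leading one. A comparison with a number having $O(b)$ significant bits costs $O(b)$. Adding or subtracting such a number amounts to adding or subtracting $O(b)$ powers of two.

Adding a power of two changes exactly one bit from $0$ to $1$. Hence $t$ such additions change $O(t+N^2)$ bits in total, carries included. The same holds for subtractions, with the roles of $0$ and $1$ exchanged. On these inputs the forward algorithm only subtracts and the inverse only adds, so the pointer also moves monotonically.

All arithmetic on $r$ therefore costs $O(N^2b)$, and the total time is $N^2b^{O(1)}$.

### 4.5. The injection

Take $p=1$. Define $z^+(v)$ as in (9), but with the sign of $3\eta h(v)$ reversed, and put $L^+(v)=\lfloor z^+(v)\rfloor$. The same calculation gives
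$$L^+(v)\ge1,\qquad L^+(v)\ge\sum_iL^+(v_i),\qquad L^+(\mathrm{root})\le e^{1/2}Z<2Z.$$
Assign the interval $[L^+(\mathrm{root})]$ to the root. Inside the interval of each node, starting at its left end, give the children consecutive intervals of lengths $L^+(v_i)$. The leaves receive disjoint nonempty intervals. Encode each leaf by the left endpoint of its interval.

Encoding uses only additions of the numbers $L^+$, and decoding uses only comparisons and subtractions. So the bound of §4.4 holds for every leaf. This proves Theorem B. ∎

**Proof of Theorem A.** By §2 we may take $Z=2^M$ and $N=3n+1$. Read a word as a binary integer $r$, most significant bit first. If the word does not begin with $p$ ones, then $r<(1-2^{-p})2^M$. So Theorem B gives both bounds.

The remaining words form a fraction at most $2^{-p}$ of all words, and their images form the same fraction of $\mathcal F_n$. They contribute $O(2^{-p}(n+p)^C)$ to each average. For $p=\lceil C\log_2n\rceil$ this is $O(1)$. ∎

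## 5. Sampling by hook walks

This section does not use Sections 3 and 4. By Lemma 1, it suffices to sample a step from $x$ to $y$ with probability
$$\frac{\dim y}{\dim x}\quad\text{(G-step)},\qquad\frac{\dim y}{2^k\dim x}\quad\text{(B-step)}. \tag{11}$$
The product of these probabilities along any chain is $1/|\Omega(x,\sigma)|$.

### 5.1. The walk

Given a finite set $R\subset\mathbb Z$, call its elements black and all other integers white.

> **Walk.** Start from integers $g<h$ of opposite colours. While $h-g>1$, choose $u$ uniformly from $\{g+1,\dots,h-1\}$, and replace by $u$ whichever of $g,h$ has the colour of $u$. Output the black member of the final pair.

This is the hook walk of [9, 10] in particle coordinates. For $t\in R$ put
$$\pi_R^\pm(t)=\prod_{l\in R\setminus\{t\}}\Big(1\pm\frac1{t-l}\Big).$$
The next lemma is essentially the calculation of [9].

**Lemma 5.** *Let $t\in R\subseteq\{0,\dots,\ell\}$. Sum the probability of the output $t$ over starting pairs $0\le g<h\le\ell$. The pairs with $g$ black contribute $(\ell-t)\pi_R^+(t)$. The pairs with $h$ black contribute $t\,\pi_R^-(t)$.*

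*Proof.* By reflection it suffices to treat black $g$. If $t=\ell$ or $t+1\in R$, both sides vanish. Otherwise put $f(t)=f(t+1)=1$. For black $g<t$ and white $h>t+1$ define
$$f(g)=\frac1{t-g}\sum_{\substack{g<u\le t\\u\text{ black}}}f(u),\qquad f(h)=\frac1{h-t-1}\sum_{\substack{t<u<h\\u\text{ white}}}f(u).$$
The walk can end at $(t,t+1)$ only if $g\le t<h$. In that case it does so with probability $f(g)f(h)$. This follows by conditioning on the first move and using induction on $h-g$, because $(t-g)+(h-t-1)=h-g-1$.

By the recursions,
$$\sum_{\substack{g\le t\\g\text{ black}}}f(g)=\prod_{\substack{g<t\\g\text{ black}}}\Big(1+\frac1{t-g}\Big),\qquad\sum_{\substack{t<h\le\ell\\h\text{ white}}}f(h)=\prod_{\substack{t+1<h\le\ell\\h\text{ white}}}\frac{h-t}{h-t-1}.$$
Taken over both colours, the last product would telescope to $\ell-t$. It therefore equals $(\ell-t)\prod_{l\in R,\,l>t}\big(1+\frac1{t-l}\big)$. Multiplying the two sums proves the lemma. ∎

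Subtract the case $\ell$ of Lemma 5 from the case $\ell+1$. This shows that a walk between a uniform black point and a fixed point to the right of $R$ outputs $t$ with probability
$$\pi_R^+(t)/|R|. \tag{12}$$
In particular $\sum_t\pi_R^+(t)=|R|$, and by reflection the same holds for $\pi^-_R$. By induction, for every $j$-element set of integers and either choice of sign,
$$\sum_{\text{orderings }(t_1,\dots,t_j)}\ \prod_{i<i'}\Big(1\pm\frac1{t_i-t_{i'}}\Big)=j!. \tag{13}$$

### 5.2. The B-step

> Choose $j$ from the binomial distribution with parameters $k$ and $\frac12$, and set $R=x$. Repeat $j$ times: run the walk between a uniform black point and $N-1$, mark its output, and delete that point from $R$. Obtain $y$ from $x$ by adding $1$ to each marked entry.

By (12) and (13), a given $j$-element set $S\subseteq x$ is marked with probability
$$\frac{j!}{k(k-1)\cdots(k-j+1)}\prod_{t\in S,\ l\in x\setminus S}\frac{t+1-l}{t-l}=\binom kj^{-1}\frac{\Delta(y)}{\Delta(x)}. \tag{14}$$
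This is zero if $y$ has a repeated entry. Multiplying by $2^{-k}\binom kj$ gives (11).

### 5.3. The G-step

> Set $R=\bar x=[N]\setminus x$. While $R$ is nonempty, choose independently a uniform black point and a uniform white point of $[N]$, and run the walk between them. Mark its output *stay* if the black starting point was on the left, and *move* otherwise. Delete the output from $R$. At the end, subtract $1$ from each point marked *move*. Let $y$ be the complement in $[N-1]$ of the resulting points.

Put $m=N-k$. When $|R|=i$, Lemma 5 shows that $t$ is marked *stay* or *move* with respective probabilities
$$\frac{(N-1-t)\,\pi_R^+(t)}{i(N-i)},\qquad\frac{t\,\pi_R^-(t)}{i(N-i)}.$$

Fix a G-step $x\to y$. It is produced by the marking in which the points of $\bar x$ in the intervals $(x_j,y_j]$ and $(x_k,N-1]$ move, and all others stay. We sum the probability of this marking over the orders of deletion.

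A staying point $t$ and a moving point $l$ contribute the factor $(t-l+1)/(t-l)$, whichever of them is deleted first. The product of these factors is $\Delta(\bar y)/\Delta(\bar x)$, where now $\bar y=[N-1]\setminus y$.

Suppose $j$ points move. By (13), the factors from equally marked pairs sum, over all orders, to $\binom mj\,j!\,(m-j)!=m!$. So the marking has probability
$$\frac{m!}{\prod_{i=1}^mi(N-i)}\cdot\frac{\Delta(\bar y)}{\Delta(\bar x)}\prod_{t\text{ stays}}(N-1-t)\prod_{t\text{ moves}}t.$$
The first factor is $(k-1)!/(N-1)!$. Apply (1) to $x\subseteq[N]$ and to $y\subseteq[N-1]$. The remaining factors then equal $(N-1)!\,\Delta(y)/\Delta(x)$.

The probability is therefore
$$(k-1)!\,\frac{\Delta(y)}{\Delta(x)}=\frac{\dim y}{\dim x}.$$
By Lemma 1 these probabilities sum to $1$, so no other marking occurs. This proves (11) for G-steps.

### 5.4. Running time

Suppose the current interval of a walk has $d\ge1$ interior points, and the $i$-th is chosen. At most $\max(i-1,d-i)$ interior points remain, and the average of this over $i$ is at most $3d/4$. So a walk makes more than $\tau$ moves with probability at most $N(3/4)^\tau$. Its expected length is $O(\log N)$.

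Store $[N]$ in an array with the black points first, together with the position of each point. Colour tests, deletions and uniform choices then take expected time $O(1)$. There are fewer than $N$ steps, each using at most $N$ walks. The expected total time is $O(N^2\log N)$.

Finally, suppose we prescribe $j$ in each B-step. By (14), every chain with those values has probability $1/\big(\dim x\cdot\prod\binom kj\big)$, where $x$ is the initial row and the product is over the B-steps. So the output is uniform among such chains. For $\mathcal F_n$, the numbers $j$ count the diagonal steps between consecutive columns. This proves Theorem C. ∎
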